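# Stability Threshold for Non-Hermitian Growth Spectra on a Disordered Ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large a perturbation must be to change the complex spectrum of a population that drifts and grows on a disordered ring of $N$ sites. Inside the bubble of complex eigenvalues the resolvent norm is $N^{\beta(z)+o(1)}$, where $1/\beta(z)$ is the positive zero of a moment Lyapunov exponent. The infimum $\beta_*$ of $\beta$ over the bubble is a sharp threshold. If the bubble is connected, no perturbation of norm $N^{-p}$ with $p>\beta_*$ changes the limiting eigenvalue distribution. For every $p<\beta_*$, a real perturbation of norm at most $N^{-p}$ replaces this distribution by the real one of the open chain, although no bond is cut. For one-way hopping with growth rates uniform on $[-2,2]$, the threshold is $1/N$.

## I. Introduction

A dilute bacterial colony carried around an annular channel of uneven fertility obeys a linear equation that combines diffusion, drift and a random growth rate [1,2]. On a lattice, the growth operator is the Hatano–Nelson matrix. Its eigenvalues are real if the channel is blocked at one point. If the channel is unobstructed and the drift is strong enough, a finite fraction of them form a "bubble" in the complex plane. Since no model of a habitat is exact, one would like to know whether the bubble survives small errors in the matrix.

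Dahmen, Nelson and Shnerb [1] argued that it does. They showed that weakening one bond by a fixed factor leaves the limiting spectrum unchanged, and contrasted this with the extreme sensitivity of the open chain. Their argument does not cover a general perturbation of small norm. Goldsheid and Khoruzhenko [3] established the unperturbed limit rigorously, and noted that the resolvent norm can diverge away from the eigenvalues. For bidiagonal matrices, Trefethen, Contedini and Embree [4] proved that rare stretches of the sample cause a subexponential divergence. Later work treats random perturbations of Toeplitz-like and random bidiagonal matrices [5], deterministic perturbations of Toeplitz matrices [6], and the pseudospectral origin of the skin effect [7]. To our knowledge, the smallest perturbation that changes the limiting distribution of the disordered ring has not been determined.

Here we find its exact exponent. Knowledge of the pseudospectra does not by itself settle the question. Points of a pseudospectrum can be turned into eigenvalues one at a time, whereas removing the bubble means moving of order $N$ eigenvalues at once.

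Several ideas are borrowed. The moment equation for the exponent is of the type introduced by Kesten [8], and such equations govern pseudo-gaps of random hopping chains [9]. We use logarithmic potentials as in Ref. [3], and expand perturbed determinants in minors as in Ref. [5]. The principle that a winding number can be undone by a small perturbation once spectrum fills the hole comes from operator theory [10,11]. Our division formula starts from a weighted Cauchy formula of Berndtsson–Andersson type [12].

Section II states the results. Section III analyzes rare segments and the resolvent. Section IV proves stability below the threshold, and Section V constructs the perturbation that removes the bubble above it. Two auxiliary estimates are given in the appendices.

## II. Results for Rings with Random Growth Rates

The growth operator is
$$(\mathcal L\psi)_j=a_j\psi_{j+1}+U_j\psi_j+b_{j-1}\psi_{j-1},\qquad j \bmod N. \tag{2.1}$$
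In the notation of Ref. [1], $a_j=\frac12w_je^{g_j}$ and $b_j=\frac12w_je^{-g_j}$. We make the following assumptions.

- The triples $(U_j,a_j,b_j)$ are the first $N$ terms of a bounded, independent, identically distributed sequence.
- $U_j$ is real, nonconstant and independent of $(a_j,b_j)$.
- $a_j$ and $b_j$ are bounded below by a positive constant, and $\langle\ln a\rangle\ge\langle\ln b\rangle$, where brackets denote the disorder average.

The proofs also cover the *one-way model*, in which $a_j=1$, $b_j=0$ and $U_j$ is uniform on $[-W,W]$. Matrix norms are operator norms.

Let $\rho$ be the limiting eigenvalue distribution of the open chain, which lives on the real axis. Define
$$h(z)=\int\ln|z-E|\,d\rho(E)-\langle\ln a\rangle,\qquad B=\{z:h(z)<0\}. \tag{2.2}$$
The function $h$ is continuous [3] and increases strictly with $|\mathrm{Im}\,z|$. We assume that $B$, the interior of the bubble, is not empty. The eigenvalue distribution of the ring converges almost surely to a measure $\mu$ whose logarithmic potential is [3]
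$$V_\mu(z)=\langle\ln a\rangle+\max(h(z),0). \tag{2.3}$$

Introduce the transfer matrices and their moment exponent,
$$A_j=\begin{pmatrix}(z-U_j)/a_j&-1/a_j\\ b_j&0\end{pmatrix},\qquad 
\varphi(z,s)=\lim_{n\to\infty}\frac1n\ln\big\langle\|A_n\cdots A_1\|^s\big\rangle. \tag{2.4}$$
For $z\in B$ set
$$\alpha(z)=\sup\{s>0:\varphi(z,s)<0\},\qquad \beta(z)=1/\alpha(z), \tag{2.5}$$
with $1/\infty=0$. For a set $K$ meeting $B$, let $\beta_K=\inf_{K\cap B}\beta$, and put $\beta_*=\beta_B$. We prove three statements.

**(A) Resolvent.** *For each $z\in B$, almost surely $\|(z-\mathcal L)^{-1}\|=N^{\beta(z)+o(1)}$.*

**(B) Stability.** *Almost surely, the following holds for every component $D$ of $B$, every $p>\beta_D$, and every sequence of complex matrices with $\|\Delta\|\le N^{-p}$, which may depend on the disorder. Every limit point of the eigenvalue distribution of $\mathcal L+\Delta$ has potential $V_\mu$ on $D$ and on $\{h>0\}\setminus\mathbb R$. If $p>\beta_D$ for all components, the distribution converges to $\mu$.*

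**(C) Collapse.** *Let $K$ be a relatively open and closed subset of $\{h\le0\}$ that meets $B$, and let $0<p<\beta_K$. Almost surely there are real matrices with $\|\Delta\|\le N^{-p}$ such that every limit point of the eigenvalue distribution of $\mathcal L+\Delta$ coincides with $\rho$ near $K$. If $K=\{h\le0\}$, the distribution converges to $\rho$.*

Thus $N^{-\beta_*}$ is always the threshold for removing the whole complex part of $\mu$. For connected $B$ the transition is all or nothing. If $B$ has finitely many components, lying in different components of $\{h\le0\}$, each has its own threshold $N^{-\beta_D}$. Three cases illustrate the result.

(1) In the one-way model, $\varphi(z,s)=\ln\langle|z-U|^s\rangle$. This is smallest at $z=0$, where it equals $s\ln W-\ln(1+s)$. The set $B$ is nonempty for $W<e$, and it is connected because $h$ increases with $|z|$ on the real axis. Hence $\beta_*=0$ for $W\le1$, while
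$$\beta_*=1/\alpha,\qquad W^\alpha=1+\alpha,\quad\alpha>0,\qquad 1<W<e. \tag{2.6}$$
For $W=2$, an example studied in Ref. [4], $\beta_*=1$.

(2) Let $a>b$ be constant, and let the support of $U$ have endpoints $\pm W$. If $W<a-b$, solutions of $\mathcal L\psi=0$ on the half line decay uniformly, so $\beta_*=0$. If $W>a+b$, then for every $z$ a run of growth rates near one of the endpoints makes solutions grow by a factor at least $\nu>1$ per site. A run of length $n$ has probability at least $c^n$, and $c,\nu$ can be chosen independently of $z$. Then $\varphi\ge\ln c+s\ln\nu$, so $\beta_*>0$. At such strong disorder, polynomially small errors can destroy the bubble.

(3) If $g_j$ is independent of $(w_j,U_j)$, then $\varphi=\varphi_0+\ln\langle e^{-sg}\rangle$, where $\varphi_0\ge0$ is the exponent without drift. The measure $\mu$ depends only on $\langle g\rangle$, as observed in Ref. [1], but its stability depends on the whole law of $g$. In particular, $\beta_*>0$ whenever $g_j<0$ with positive probability, however weak the disorder in $U$.

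The perturbation in (C) is adapted to the sample, has entries of both signs, and couples distant sites. We make no claim about the threshold for short-range perturbations, or about $p=\beta_*$.

## III. Transfer Matrices and Rare Segments

Below, $C$ and $c$ are positive constants independent of $N$. For an interval $I=[x,y]$, let $\mathcal L_I$ be the open chain on $I$, and put
$$D_I=\det(z-\mathcal L_I),\qquad q_I=D_I\Big/\prod_{j\in I}a_j,\qquad T_I=A_y\cdots A_x,$$
with $q_\emptyset=1$. We write $q_n,T_n$ when $I=[1,n]$. The three-term recursion gives, for $y>x$,
$$T_I=\begin{pmatrix}q_{[x,y]}&-q_{[x+1,y]}/a_x\\ b_yq_{[x,y-1]}&-b_yq_{[x+1,y-1]}/a_x\end{pmatrix}.$$
Hence, for every $I$,
$$|q_I|\le\|T_I\|\le C\max_{I'\subset I}|q_{I'}|. \tag{3.1}$$

Suppose $I$ consists of an interval $I_1$, a site $j$, and an interval $I_2$. Then $q_I$ is affine in $U_j$, with slope $-q_{I_1}q_{I_2}/a_j$. The variable $U_j$ gives positive probability to two separated intervals, and an affine function cannot be small on both. Therefore, given all other variables,
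$$|q_I|\ge c\,|q_{I_1}q_{I_2}|\quad\text{with probability at least }c. \tag{3.2}$$

Let $\psi^I$ have entries $q_{[x,j-1]}(z)$ at $j\in I$ and zero elsewhere. In terms of the unit vectors $e_j$,
$$(z-\mathcal L)\psi^I=-a_{x-1}e_{x-1}+a_y(T_I)_{11}\,e_y-(T_I)_{21}\,e_{y+1}. \tag{3.3}$$

By the Furstenberg–Kesten theorem and the Thouless formula [3], $n^{-1}\ln\|T_n(z)\|\to h(z)$ almost surely and in mean. Moreover (Appendix A), for each $z$,
$$\frac{\ln\|T_n(z)\|-nh(z)}{\sqrt n}\ \text{ converges in law to a nondegenerate centered Gaussian.} \tag{3.4}$$
By submultiplicativity, the limit in Eq. (2.4) exists and is an infimum. The function $\varphi$ is finite and convex in $s$, with $\varphi(z,0)=0$. For $z\in B$, some $n$ has $\langle\ln\|T_n\|\rangle<0$, so $\varphi<0$ for small $s>0$. By convexity, $\varphi<0$ for $0<s<\alpha$ and $\varphi>0$ for $s>\alpha$. We set $\alpha=0$ on $\{h=0\}$.

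*Upper bound in (A).* Fix $z\in B$ and $0<s<\alpha(z)$. For small $c$, the identically distributed variables
$$X_x=\sup_{n\ge0}e^{cn}\|T_{[x,x+n-1]}\|$$
have a finite $s$-th moment. By Borel–Cantelli, $X_x\le x^{1/s}$ for all large $x$. An arc of the ring consists of at most two intervals, the second beginning at site 1. So every arc satisfies
$$\|T_I\|\le CN^{1/s}e^{-c|I|},$$
with a sample-dependent $C$.

If $(z-\mathcal L)\psi=f$, the vector $\Psi_j=(\psi_j,b_{j-1}\psi_{j-1})^T$ obeys $\Psi_{j+1}=A_j\Psi_j-(f_j/a_j,0)^T$. Iterating once around the ring gives, for large $N$,
$$|\psi_j|\le CN^{1/s}\sum_{k=j-N}^{j-1}e^{-c(j-k)}|f_k|.$$
Thus $\|(z-\mathcal L)^{-1}\|\le CN^{1/s}$, and we let $s\uparrow\alpha$. Since $\det(z-\mathcal L)=-\det(1-T_N)\prod_ja_j$ and $T_N\to0$, we also have
$$N^{-1}\ln|\det(z-\mathcal L)|\to\langle\ln a\rangle,\qquad z\in B. \tag{3.5}$$

The lower bound comes from segments in which a solution first grows and then decays. We call them traps.

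**Existence of traps.** *Let $h(\zeta_0)\le0$, and let $p,\theta,\delta>0$ with $p\,\alpha(\zeta_0)<1-\theta$. There is a disc $\mathbb D$ centered at $\zeta_0$ and, for large $N$, integers $n<n'\le C\ln N$ such that for each $\zeta\in\mathbb D$ the event*
$$|q_n(\zeta)|\ge N^p,\qquad \sup_{\mathbb D}|q_n|\le N^\delta|q_n(\zeta)|,\qquad \sup_{\mathbb D}\|T_{n'}\|\le1 \tag{3.6}$$
*has probability at least $N^{-1+\theta}$.*

To prove this, choose $s>\alpha(\zeta_0)$ with $ps<1-\theta$. We first show that for all large $m$ there is $y\ge e^{\sqrt m}$ with
$$\mathrm{Prob}\big(\|T_m(\zeta_0)\|\ge y\big)\ge y^{-s}. \tag{3.7}$$
If $h(\zeta_0)=0$, Eq. (3.4) gives this with $y=e^{\sqrt m}$. Otherwise $\varphi=\varphi(\zeta_0,s)>0$, $\langle\|T_m\|^s\rangle\ge e^{m\varphi}$ and $\|T_m\|\le e^{Cm}$. Splitting the average into $O(m)$ shells $e^k\le\|T_m\|<e^{k+1}$ yields a level $y$ with $y^s\,\mathrm{Prob}(\|T_m\|\ge y)\ge e^{m\varphi/2}$. This implies both claims.

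On the event (3.7), pick the subinterval $I\subset[1,m]$ maximizing $|q_I(\zeta_0)|$. By Eq. (3.1), $|q_I|\ge cy$ and $\|T_I\|\le C|q_I|$. There are at most $m^2$ choices of $I$. Hence, for some length $\ell\le m$, a block of $\ell$ sites has these two properties with probability at least $y^{-s}m^{-2}$. Call such a block good. Take $\mathbb D$ of radius at most one, and so small that $\|T_\ell(z)-T_\ell(\zeta_0)\|\le1$ on $\mathbb D$ for every sample. A good block then satisfies
$$|q_\ell(\zeta)|\ge cy,\qquad \|T_\ell(z)\|\le C|q_\ell(\zeta)|\qquad(z,\zeta\in\mathbb D),$$
with $c,C$ independent of $m$.

Now place $k$ blocks in a row, separated by single sites, so that $n=k(\ell+1)-1$. Require all blocks to be good, and apply Eq. (3.2) at the separating sites from left to right. With probability at least $(cy^{-s}m^{-2})^k$, the value $|q_n(\zeta)|$ is at least $c^k$ times the product of the block values. Consequently
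$$|q_n(\zeta)|\ge(cy)^k,\qquad \sup_{\mathbb D}\|T_n\|\le C^k|q_n(\zeta)|.$$
Take $k=\lceil p\ln N/\ln(cy)\rceil$. Since $\ln y\ge\sqrt m$, a sufficiently large fixed $m$ gives the first two conditions in (3.6) with probability at least $N^{-1+\theta'}$, for some $\theta'>\theta$.

At this stage $\|T_n\|\le N^{C_1}$ on $\mathbb D$ for a constant $C_1$. By Eq. (3.4), a block of any large length $m'$ has $\|T_{m'}(\zeta_0)\|\le e^{-\sqrt{m'}}$ with probability at least $c_0>0$, independent of $m'$. After shrinking $\mathbb D$, its norm is at most $2e^{-\sqrt{m'}}$ throughout $\mathbb D$. Appending $\lceil C_1\ln N/(\sqrt{m'}-\ln2)\rceil$ such blocks gives the third condition. For large fixed $m'$, their probability exceeds $N^{-(\theta'-\theta)}$. This proves the statement.

*Lower bound in (A).* If $\beta(z)=0$ there is nothing to prove. Otherwise take $0<p<\beta(z)$ and $\zeta=\zeta_0=z$. The ring contains at least $cN/\ln N$ disjoint slots, so almost surely it contains a trap $I$ for all large $N$. Then $\|\psi^I\|\ge N^p$, while Eq. (3.3) gives $\|(z-\mathcal L)\psi^I\|\le C$. This completes the proof of (A).

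## IV. Stability Under Weak Perturbations

We first show that a small perturbation cannot raise the potential. Almost surely, for almost every $z$ and every sequence $\epsilon_N\to0$,
$$\limsup_{N\to\infty}\ \sup_{\|\Delta\|\le\epsilon_N}\frac1N\ln|\det(z-\mathcal L-\Delta)|\le V_\mu(z). \tag{4.1}$$

Fix $z$ and divide the ring into blocks of $m$ sites, with one shorter remainder. For a full block $I$, let $\tau_I$ be the largest modulus of a minor of $z-\mathcal L_I$ obtained by deleting only end rows and end columns, possibly none. Such a minor is either some $D_{I'}$, where $I'$ is $I$ with end sites possibly removed, or the product of the inner $a_j$ or of the inner $b_j$. Thus $c^m\le\tau_I\le C^m$, and the limit for $\ln\|T_n\|$ together with Fatou's lemma gives
$$\limsup_{m\to\infty}m^{-1}\langle\ln\tau_I\rangle\le V_\mu(z). \tag{4.2}$$

Consider a minor of $z-\mathcal L$ with $k$ rows and $k$ columns deleted. Expand it in the entries joining different blocks. There are at most $4^{N/m+1}$ terms, each a product of such entries and of one minor from each block. A full block untouched by the deletion contributes at most $\tau_I$. The other full blocks, at most $2k$ in number, contribute at most $C^m\tau_I$ each by Hadamard's inequality, and the remainder contributes at most $C^m$. The minor is therefore at most $C^{N/m+m(2k+2)}\prod_I\tau_I$.

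Every $k\times k$ minor of $\Delta$ has modulus at most $\epsilon_N^k$. Expanding the determinant of the sum, and using $\sum_k\binom Nk^2x^{2k}\le(1+x)^{2N}$, we find
$$|\det(z-\mathcal L-\Delta)|\le C^{N/m+2m}\,\big(1+C^m\sqrt{\epsilon_N}\big)^{2N}\prod_I\tau_I .$$
The law of large numbers, Eq. (4.2) and Fubini's theorem now give Eq. (4.1).

Let $\|\Delta\|\to0$, and pass to a subsequence along which the eigenvalue distribution of $\mathcal L+\Delta$ converges. Let $V$ be the potential of the limit and $V_N=N^{-1}\ln|\det(z-\mathcal L-\Delta)|$. The supports are uniformly bounded, so $V_N\to V$ in $L^1_{\rm loc}$, and $\limsup V_N(z)\le V(z)$ at every point. Equation (4.1) gives $V\le V_\mu$ almost everywhere. The inequality holds everywhere because $V$ is subharmonic and $V_\mu$ is continuous.

Near infinity, $V-V_\mu$ is harmonic, nonpositive and tends to zero, so it vanishes there by the maximum principle. It is subharmonic on $\{h>0\}\setminus\mathbb R$, and every point of this set is joined to infinity by a vertical ray within the set. Hence
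$$V=V_\mu\quad\text{on }\{h>0\}\setminus\mathbb R. \tag{4.3}$$

In each component $D$ of $B$, fix a sequence of points along which $\beta$ tends to $\beta_D$. Almost surely (A) and Eq. (3.5) hold at all these points. If $\|\Delta\|\le N^{-p}$ with $p>\beta_D$, one of them, $z_0$, satisfies $\|\Delta(z_0-\mathcal L)^{-1}\|\to0$. Then
$$|\det(z_0-\mathcal L-\Delta)|\ge(1-o(1))^N|\det(z_0-\mathcal L)|,$$
so $V(z_0)\ge\langle\ln a\rangle$. But $V\le\langle\ln a\rangle$ on $D$, and the maximum principle forces equality throughout $D$.

Finally, $\{h=0\}$ meets each vertical line at most twice and so has zero area. If the conclusion holds for every component, then $V=V_\mu$ almost everywhere and the limit is $\mu$. This proves (B).

## V. Collapse of the Bubble

We construct one matrix $\Delta$ and a vector $u(z)$ such that $(z-\mathcal L-\Delta)u(z)$ is of size $e^{Nh(z)+o(N)}$ throughout $K$. The vector is a superposition of solutions in many traps and in one long segment. By Eq. (3.3), $(z-\mathcal L)u$ is supported at the ends of these segments. We will cancel its entries by small, $z$-independent linear combinations of the entries of $u$.

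*Choice of traps.* Take $p<p'<\beta_K$, and $\theta>0$ with $p'\alpha<1-\theta$ on $K$. Fix $\delta>0$ with $30\delta<\min(\theta,p'-p)$. By compactness, there are $r>0$ and a bounded open set $O\supset K$ with the following properties. It is symmetric about the real axis, and $O\cap\{h\le0\}=K$. For each $\zeta\in O$, traps (3.6) with exponent $p'$ and with $\mathbb D$ replaced by $\{|z-\zeta|\le r\}$ have probability at least $N^{-1+\theta}$.

The set $K$ is a union of vertical segments centered on the real axis, so its complement is connected. Hilbert's lemniscate theorem [13] then provides a polynomial whose modulus everywhere outside $O$ exceeds its maximum on $K$. Taking a power and rescaling gives a polynomial $F$ with
$$|F|\le\tfrac14\ \text{ on }K,\qquad |F|>5\ \text{ outside }O.$$
Write $f^*(z)=\overline{f(\bar z)}$. Replacing $F$ by $FF^*$, we may assume that its coefficients are real. Let $\Omega=\{|F|<R_0\}$, with $R_0\in[4,5)$ chosen so that $\partial\Omega$ is smooth. Let $K'=\{|F|\le3/4\}$.

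Set $M=N^{4\delta}$. A square grid of spacing $M^{-3}$ divides $\Omega$ into cells $\Omega_1,\dots,\Omega_J$, with $J\le CM^6$. Choose a point $\zeta_l$ in each cell.

Put $N_0=N-\lceil N^{1-\delta}\rceil$ and $I_0=[1,N_0]$. Divide the remaining sites into $J\lceil N^\delta\rceil$ groups, each with at least $N^{1-27\delta}$ disjoint slots, and assign $\lceil N^\delta\rceil$ groups to each $l$. A group contains no trap for its point $\zeta_l$ with probability at most $\exp(-N^\delta)$. Almost surely, for large $N$, every group therefore contains one.

For now, select one trap $I_l$ for each $l$, and let $Q_l$ be its polynomial $q_n$. Note that $Q_l$ is an entry of $\psi^{I_l}$. We have $|Q_l(\zeta_l)|\ge N^{p'}$. By Eq. (3.6) and the Schwarz lemma, $\hat Q_l=Q_l/Q_l(\zeta_l)$ obeys
$$|\hat Q_l(z)-1|\le CN^\delta|z-\zeta_l|\qquad(|z-\zeta_l|\le r). \tag{5.1}$$
Since traps have length $O(\ln N)$, both $|\hat Q_l|$ and $\|T_{I_l}\|$ are at most $N^C$ on $\overline\Omega$.

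*A division formula.* Let $\Phi(z)=(\epsilon z,F(z))\in\mathbb C^2$, with $\epsilon>0$ fixed so small that $|\Phi|\le1$ on $K'$. On $\partial\Omega$ we have $|\Phi|\ge4$. Define
$$\omega(z)=e^{M|\Phi(z)|^2/2},\qquad k_\zeta(z)=\exp\Big(M\Phi(z)\cdot\overline{\Phi(\zeta)}-\tfrac M2|\Phi(\zeta)|^2\Big),$$
$$v_\zeta(z)=k_\zeta(z)\,\frac{\Phi(z)-\Phi(\zeta)}{z-\zeta}\cdot\overline{\Phi'(\zeta)} .$$
The functions $v_\zeta$ are entire in $z$, and $|k_\zeta(z)|=\omega(z)e^{-M|\Phi(z)-\Phi(\zeta)|^2/2}$. For bounded $z$ and $\zeta$, it follows that
$$|v_\zeta(z)|\le C\omega(z)e^{-cM|z-\zeta|^2},\qquad |\nabla_\zeta v_\zeta(z)|\le CM\omega(z). \tag{5.2}$$

Consider the Banach space of functions holomorphic in $\Omega$ and continuous on $\overline\Omega$, with norm $\|f\|_\omega=\sup|f|/\omega$. Apply the Cauchy–Pompeiu formula to
$$\zeta\mapsto \frac{f(\zeta)k_\zeta(z)}{\omega(\zeta)}=f(\zeta)\exp\big(M[\Phi(z)-\Phi(\zeta)]\cdot\overline{\Phi(\zeta)}\big),$$
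which equals $f(z)$ at $\zeta=z$. The result is $f=Pf+Rf$ in $\Omega$, where
$$Pf(z)=\frac M\pi\int_\Omega\frac{f(\zeta)}{\omega(\zeta)}v_\zeta(z)\,d^2\zeta,\qquad 
Rf(z)=\frac1{2\pi i}\oint_{\partial\Omega}\frac{f(\zeta)}{\omega(\zeta)}\frac{k_\zeta(z)}{\zeta-z}\,d\zeta .$$
For $z\in K'$ and $\zeta\in\partial\Omega$,
$$|k_\zeta(z)|\le\exp\big[M|\Phi(\zeta)|(1-|\Phi(\zeta)|/2)\big]\le e^{-4M}.$$
Hence $|Rf|\le Ce^{-4M}\|f\|_\omega$ on $K'$.

Write $v_l=v_{\zeta_l}$, and approximate $P$ by
$$Sf(z)=\frac M\pi\sum_l v_l(z)\hat Q_l(z)\int_{\Omega_l}\frac{f(\zeta)}{\omega(\zeta)}\,d^2\zeta . \tag{5.3}$$
By Eq. (5.2), replacing $v_\zeta$ by $v_l$ in each cell costs at most $C/M$ in operator norm. By Eqs. (5.1) and (5.2), inserting the factors $\hat Q_l$ costs at most
$$CMN^\delta\sup_z\sum_l|\Omega_l|\,|z-\zeta_l|\,e^{-cM|z-\zeta_l|^2}+MN^Ce^{-cMr^2}\le CN^\delta M^{-1/2}.$$
Thus $\|P-S\|\le1/2$ for large $N$.

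Put $\tilde f=\sum_{k\ge0}(P-S)^kf$. Then $\|\tilde f\|_\omega\le2\|f\|_\omega$ and $f=\tilde f-(P-S)\tilde f=S\tilde f+R\tilde f$. We have shown that
$$f=\sum_lc_l\,v_lQ_l+R\tilde f,\qquad \sum_l|c_l|\le CMN^{-p'}\|f\|_\omega,\qquad \sup_{K'}|R\tilde f|\le Ce^{-4M}\|f\|_\omega . \tag{5.4}$$

*Absorbing the remainder.* Let $G(t)=(t-\mathcal L_{I_0})^{-1}$. Appendix B shows that, almost surely for large $N$, there is a smooth contour $\Gamma=\{|F|=R_1\}$, with $R_1\in[1/2,3/4]$ and bounded length, on which $|G_{1j}(t)|\le e^M$ for all $j$.

On the open segment $I_0$,
$$(t-\mathcal L_{I_0})\psi^{I_0}(z)=(t-z)\psi^{I_0}(z)+a_{N_0}q_{N_0}(z)e_{N_0}.$$
Apply $G(t)$, take the first component, and divide by $t-z$:
$$\frac1{t-z}=\sum_{j\in I_0}G_{1j}(t)\psi^{I_0}_j(z)+\frac{a_{N_0}G_{1N_0}(t)}{t-z}\,q_{N_0}(z).$$
Inserting this in Cauchy's formula on $\Gamma$ gives, for $z\in K$ and $\|f\|_\omega\le C$,
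$$R\tilde f(z)=\sum_{j\in I_0}d_j\psi_j^{I_0}(z)+O(|q_{N_0}(z)|),\qquad |d_j|\le Ce^{-3M}. \tag{5.5}$$
The coefficients $d_j$ do not depend on $z$.

*The perturbation.* Define
$$u(z)=e^{-2M}\psi^{I_0}(z)+\sum_{l=1}^Jv_l(z)\psi^{I_l}(z). \tag{5.6}$$
The summands have disjoint supports. Thus $v_lQ_l$ and $e^{-2M}\psi^{I_0}_j$ are entries of $u$, and $\|u\|\ge e^{-2M}$. By Eq. (3.3),
$$(z-\mathcal L)u(z)=\sum_{i=1}^{3J+1}f_i(z)\,e_{j_i}+O(\|T_{N_0}(z)\|).$$
The sum collects three terms from each trap and the term at the left end of $I_0$.

Each $f_i$ is entire and satisfies $\|f_i\|_\omega\le C$. For the term from $I_0$ this follows from $\omega\ge1$. For a trap, the coefficients in Eq. (3.3) are bounded within distance $r$ of $\zeta_l$. At larger distances, the Gaussian in Eq. (5.2) outweighs their bound $N^C$.

Equations (5.4) and (5.5) now provide constant row vectors $\xi_i$ such that, on $K$,
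$$f_i(z)=\xi_i\,u(z)+O(|q_{N_0}(z)|),\qquad \|\xi_i\|\le CMN^{-p'}+C\sqrt N\,e^{-M}.$$
Set $\Delta=\sum_ie_{j_i}\xi_i$. For large $N$,
$$\|\Delta\|\le CM^7N^{-p'}\le N^{-p},\qquad 
\|(z-\mathcal L-\Delta)u(z)\|\le CJ\,\|T_{N_0}(z)\|\quad(z\in K). \tag{5.7}$$

*Making the perturbation real.* Among the $\lceil N^\delta\rceil$ traps available for $\zeta_l$, two have polynomials $Q_l^\pm$ whose phases at $\zeta_l$ differ by at most $CN^{-\delta}$. Use both in Eq. (5.6), with amplitudes $(v_l+v_l^*)/2$ and $(v_l-v_l^*)/2i$. In Eq. (5.3), replace $v_l\hat Q_l$ by
$$\tfrac12v_l(\hat Q_l^++\hat Q_l^-)+\tfrac12v_l^*(\hat Q_l^+-\hat Q_l^-).$$
This is a combination of two entries of the new $u$, with coefficients of modulus at most $N^{-p'}$.

The polynomials $Q_l^\pm$ have real coefficients. Within distance $r$ of $\bar\zeta_l$, Eq. (5.1) therefore gives
$$|\hat Q_l^+-\hat Q_l^-|\le CN^{-\delta}+CN^\delta|z-\bar\zeta_l|.$$
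The function $v_l^*$ satisfies Eq. (5.2) about $\bar\zeta_l$, so again $\|P-S\|\to0$. The bounds on the $f_i$ persist by reflection, and Eq. (5.7) follows as before.

Now $u(\bar z)=\overline{u(z)}$ and $K$ is symmetric. Hence Eq. (5.7) also holds for the entrywise conjugate of $\Delta$, and therefore for its real part.

*The limiting spectrum.* Since $M=o(N)$, Eq. (5.7) bounds the smallest singular value of $z-\mathcal L-\Delta$ by $e^{Nh(z)+o(N)}$, almost surely for almost every $z\in K$.

The product of the other singular values is the norm of the adjugate, which is at most $N$ times the largest cofactor. A cofactor equals $N$ times the change in the determinant when one entry is shifted by $1/N$. Equation (4.1), with $\epsilon_N=N^{-p}+1/N$, thus bounds this product by $e^{N\langle\ln a\rangle+o(N)}$ for almost every $z\in K$.

Every limiting potential consequently satisfies
$$V\le\langle\ln a\rangle+h$$
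almost everywhere on $K$. By Eq. (4.1) the same is true on $O\setminus K$. By subharmonicity and continuity, it holds everywhere in $O$. The right side is the potential of $\rho$.

The difference of the two sides is subharmonic on $O\setminus\mathbb R$, and by Eq. (4.3) it vanishes at the nonreal points of $O\setminus K$. Each nonreal point of $K$ is joined to such a point by a vertical segment in $O\setminus\mathbb R$. The maximum principle gives equality on $O\setminus\mathbb R$, so the limiting measure equals $\rho$ on $O$. If $K=\{h\le0\}$, Eq. (4.3) extends the equality to almost every point of the plane. This proves (C).

## Appendix A: Fluctuations of the Transfer Matrix

In the one-way model, Eq. (3.4) is the classical central limit theorem for $\sum_j\ln|z-U_j|$.

Otherwise we use Theorem 1.1 of Ref. [14]. It concerns independent, identically distributed matrices in $GL_d(\mathbb R)$ for which $\ln\max(\|A\|,\|A^{-1}\|)$ has a finite second moment. If the semigroup generated by their support preserves no finite union of nonzero proper subspaces, and is unbounded in $PGL_d(\mathbb R)$, then Eq. (3.4) holds with positive variance. Both conditions may be checked on the generated group. Indeed, an invariant finite union is permuted by each matrix, and a compact subsemigroup of a group is a group.

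Let $A,A'$ have the same $(a,b)$ and growth rates $U\ne U'$. In terms of matrix units,
$$AA'^{-1}=1+\frac{U'-U}{ab}E_{12},\qquad A'^{-1}A=1-(U'-U)E_{21}.$$
These unipotent matrices show that the group is projectively unbounded. A maximal subspace in an invariant finite union is fixed by a subgroup of finite index. It is therefore invariant under $E_{12}$, $E_{21}$, their conjugates by the group, and the real Lie algebra that these generate.

For real $z$, this algebra is $\mathfrak{sl}_2(\mathbb R)$, which acts irreducibly on $\mathbb R^2$. For nonreal $z$, it also contains $AE_{12}A^{-1}$, whose diagonal entries $\mp(z-U)$ are not real. By simplicity of $\mathfrak{sl}_2(\mathbb R)$, the algebra is then $\mathfrak{sl}_2(\mathbb C)$, which acts irreducibly on $\mathbb C^2=\mathbb R^4$.

## Appendix B: The Green's Function on the Contour

The polynomial $D_{[1,j]}$ is the characteristic polynomial of the symmetric matrix $H_j$ with diagonal entries $U_i$ and off-diagonal entries $\sqrt{a_ib_i}$. Let $\nu_j(E)$ count its eigenvalues in $(-\infty,E]$.

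Changing one triple, or cutting one bond, changes this count by at most two. The measure $\rho$ has no atoms, because $h$ is finite. Near additivity in $j$ therefore gives $|\langle\nu_j(E)\rangle-j\rho((-\infty,E])|\le2$. The bounded differences inequality [15] bounds the probability of a deviation from the mean exceeding $\sqrt j\ln N$ by $2e^{-(\ln N)^2/2}$. Take a union over $j\le N$ and over $N$ quantiles of $\rho$. Almost surely, for large $N$,
$$\sup_E|\nu_j(E)-j\rho((-\infty,E])|\le C\sqrt j\ln N\qquad(j\le N).$$
The same bound holds for $|\sum_{i\le j}\ln a_i-j\langle\ln a\rangle|$. Integration by parts then gives, for bounded $t$ with $|\mathrm{Im}\,t|\ge N^{-4}$,
$$\ln|q_j(t)|\ge jh(t)-C\sqrt j(\ln N)^2. \tag{B1}$$

The matrices $H_1,\dots,H_N$ have at most $N^2$ eigenvalues $E$ in total. Fix a closed subinterval of $[1/2,3/4]$ containing no critical value of $|F|$. Choose $R_1$ in it at distance at least $cN^{-2}$ from every $|F(E)|$. Then $\Gamma$ is smooth, has bounded length, and stays at distance at least $cN^{-2}$ from all these eigenvalues.

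On the compact set $\{1/2\le|F|\le3/4\}\subset O\setminus K$ we have $h\ge\eta>0$. If $t\in\Gamma$ has $|\mathrm{Im}\,t|<N^{-4}$, moving it to $\mathrm{Re}\,t+iN^{-4}$ changes $\ln|q_j|$ by $O(1/N)$ and increases $h$. Thus Eq. (B1) implies, on all of $\Gamma$,
$$\ln|q_j(t)|\ge j\eta-C\sqrt j(\ln N)^2\ge-C(\ln N)^4 .$$

Cramer's rule gives
$$G_{1j}(t)=\frac1{a_jq_j(t)}\cdot\frac{D_{[1,j]}(t)\,D_{[j+1,N_0]}(t)}{D_{[1,N_0]}(t)} .$$
The second factor is the perturbation determinant for cutting one bond of the symmetric matrix $H_{N_0}$. This perturbation is bounded and has rank at most two, so the factor has modulus at most $(1+CN^2)^2$. Hence $|G_{1j}(t)|\le\exp[C(\ln N)^4]\le e^M$ for large $N$, as required.
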